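\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Orth}{\mathrm O}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Proof of the Gaussian Sampling Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the cost of sampling $N(0,A^{-1})$ within total variation distance
$\varepsilon$ when the precision matrix $I_d\preceq A\preceq\kappa I_d$ is
available only through matrix--vector products.
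Zhou and Suzuki recently proved that
$\Omega\big(\min\{d,\sqrt\kappa\log(1+\frac{d}{\sqrt\kappa\,\varepsilon})\}\big)$
products are necessary for all $d\ge1$, $\kappa\ge4$ and
$0<\varepsilon\le\frac1{16}$, by hiding the determinant of a random orthogonal
matrix.
We give a short proof of their theorem over its whole range, with no loss in
the constant.
We keep their hard matrices and spend one extra query to turn a sample into a
guess of the hidden determinant.
A short induction shows that the output of an algorithm with few queries gives
the right guess with probability exactly $\frac12$.
A change of variables shows that an exact sample exceeds $\frac12$ by exactly
the Gaussian measure of a circular cone.
The theorem then follows by comparing fair coins with biased ones.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider algorithms that generate a Gaussian vector without seeing its
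precision matrix.
The matrix $A$ is symmetric with spectrum in $[1,\kappa]$, and the algorithm
learns about it by asking for products $Ax$ with vectors $x\in\R^d$ of its
choice.
It must return a point whose law has total variation (TV) distance at most
$\varepsilon$ from $N(0,A^{-1})$.
This is the quadratic case of strongly log-concave sampling with a gradient
oracle, and it is the baseline against which the general case is
measured~\cite{ZS26b}.

Chewi, de Dios Pont, Li, Lu and Narayanan~\cite{CDL24} gave a sampler with
$O(\min\{d,\sqrt\kappa\log\frac d\varepsilon\})$ queries.
At small constant accuracy they proved lower bounds of
$\Omega(\min\{d,\sqrt\kappa\})$ in general and of
$\Omega_\alpha(\sqrt\kappa\log d)$ for $\kappa\le d^{1/5-\alpha}$.
An $\Omega(\log d)$ bound for $\kappa=2$ appears in~\cite{OAI26}.
Zhou and Suzuki~\cite{ZS26} then obtained a single bound that covers all
dimensions, all $\kappa\ge4$ and all $\varepsilon\le\frac1{16}$.
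It has the order of the upper bound when $\kappa\le d^{2-\alpha}$ or
$\varepsilon\le d^{-\alpha}$, for any fixed $\alpha>0$.

The instances of~\cite{ZS26} are easy to describe, but their analysis is
longer.
It tracks the joint posterior of many orthogonal matrices along an adaptive
transcript.
It then separates two Gaussian mixtures by a tuned radial test, whose mean is
computed from an expansion in principal minors and two spherical Poisson
integrals.
This suggests the following question.
\begin{center}
\emph{Can the full lower bound be proved without tracking the posterior\\
and without integrating a test against the mixtures?}
\end{center}

\subsection{Our results}

We give such a proof. Table~\ref{tab:bounds} lists the known bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Matrix--vector queries for sampling $N(0,A^{-1})$. Here $c>0$ is a
small absolute constant, $\alpha>0$ is fixed, and
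$L=\min\{d,\sqrt\kappa\log(1+\frac d{\sqrt\kappa\,\varepsilon})\}$.}
\label{tab:bounds}
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Regime & Query bound & Technique\\
\midrule
\multicolumn{4}{@{}l}{\textit{Upper bound}}\\
\cite{CDL24} & $\varepsilon\le\frac1{10}$
 & $O(\min\{d,\sqrt\kappa\log\frac d\varepsilon\})$ & polynomial approximation\\
\midrule
\multicolumn{4}{@{}l}{\textit{Lower bounds}}\\
\cite{CDL24} & $\varepsilon\le c$
 & $\Omega(\min\{d,\sqrt\kappa\})$ & Wishart matrices\\
\cite{CDL24} & $\kappa\le d^{1/5-\alpha}$, $\varepsilon\le c$
 & $\Omega_\alpha(\sqrt\kappa\log d)$ & block Krylov reduction\\
\cite{OAI26} & $\kappa=2$, $\varepsilon=\frac1{10}$
 & $\Omega(\log d)$ & random eigenbasis\\
\cite{ZS26} & $\kappa\ge4$, $\varepsilon\le\frac1{16}$
 & $L/256$ & two priors and a radial test\\
Theorem~\ref{thm:main} & $\kappa\ge4$, $\varepsilon\le\frac1{10}$
 & $L/192$ & guessing the determinant\\
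\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
In every dimension $d$, for $\kappa\ge4$ and $0<\varepsilon\le\frac1{10}$,
Gaussian sampling takes
$\Omega\big(\min\{d,\sqrt\kappa\log(1+\frac d{\sqrt\kappa\,\varepsilon})\}\big)$
queries.
\end{theorem}

Apart from incidental changes of constants, the statement is that of Zhou and
Suzuki. Our contribution is the proof, which differs in three places.
\begin{enumerate}
\item \emph{The test may query the matrix once, at the sample.}
The advantage of the resulting guess is the integral of a Gaussian density
against the Jacobian of $x\mapsto\|x\|\eta-rx$, where $\eta$ is a unit vector
and $0<r<1$.
This map covers a cone twice, so the advantage can be read off.
The radial test, its tuning and the Poisson integrals are not needed.
\item \emph{The blocks have independent determinants.}
We can therefore treat one block at a time and count the others as part of the
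random seed.
One induction replaces the three lemmas of~\cite{ZS26} on conditional laws,
posteriors and transcripts.
\item \emph{There is a single prior.}
The last comparison is between $k$ fair coins and $k$ biased coins.
\end{enumerate}

\begin{remark}[\bf Ideas taken from earlier work]
The hard matrices, their factorization and their repetition in blocks come
from~\cite{ZS26}.
So do the cancellation of a determinant by sign flips, the use of Hellinger
affinity and the zero-query argument.
Earlier, Augustino et al.~\cite{ACF26} showed in a quantum query model that
the determinant of a Haar orthogonal matrix cannot be predicted with any
advantage, and they turned an optimizer into a predictor of it.
Childs~\cite{Chi26} concurrently proved related determinant bounds for
Gaussian matrices.
Our induction is the Householder factorization of Haar measure~\cite{Ste80},
which Lu~\cite{Lu21} used for adaptive products.
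Reading an averaged determinant as a Jacobian is the mechanism behind the
Kac--Rice formula~\cite{AW09}.
We prove everything we use except textbook facts, chiefly the area formula
(Fact~\ref{fact:area}).
\end{remark}

\section{Preliminaries}

The norm $\|\cdot\|$ is Euclidean, $\varphi$ is the standard Gaussian density
on $\R^n$, and $\angle(y,z)\in[0,\pi]$ is the angle between nonzero vectors.
We set $\sgn(0)=1$.
A \emph{Haar matrix} is a uniformly random element of the orthogonal group
$\Orth(n)$.
Its law is invariant under transposition and under left and right
multiplication by fixed orthogonal matrices.
Hence it maps a fixed unit vector to a uniform one, and its determinant is a
fair sign.
The model below is the one in~\cite{ZS26}.

\paragraph{Targets and queries.}
Let $\mathcal A_{d,\kappa}$ be the set of symmetric $d\times d$ matrices with
spectrum in $[1,\kappa]$. For $A\in\mathcal A_{d,\kappa}$ put
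$\pi_A=N(0,A^{-1})$.
A query at $x$ returns $Ax$.
This also determines $\frac12x^\top Ax$, so it simulates a value-and-gradient
query to the potential.

\paragraph{Algorithms.}
An algorithm has a random seed that is independent of its input.
Its queries, its decision to stop and its output are Borel functions of the
seed and the answers received so far.
It has \emph{budget} $T$ if no run makes more than $T$ queries.

\paragraph{Accuracy and query complexity.}
We use $\TV(P,Q)=\sup_B|P(B)-Q(B)|$.
Let $\rho_A$ be the law of the output on input $A$, averaged over the seed.
Then $Q_G(d,\kappa,\varepsilon)$ is the least budget of an algorithm with
$\TV(\rho_A,\pi_A)\le\varepsilon$ for all $A\in\mathcal A_{d,\kappa}$.

\section{Lower Bound via Guessing the Determinant}
\label{sec:main}

This section proves the following theorem. It contains
\cite[Theorem~3.1]{ZS26}, which is stated with the constant $1/256$ and for
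$\varepsilon\le1/16$.

\begin{theorem}[\bf Lower bound for Gaussian sampling]
\label{thm:main}
If $d\ge1$ is an integer, $\kappa\ge4$ and $0<\varepsilon\le1/10$, then
\[
Q_G(d,\kappa,\varepsilon)\ \ge\ \frac1{192}\,
\min\left\{d,\ \sqrt\kappa\,
\log\Big(1+\frac d{\sqrt\kappa\,\varepsilon}\Big)\right\}.
\]
\end{theorem}

Section~\ref{sec:family} defines the instances and the guess.
Section~\ref{sec:properties} states two lemmas about them, from which
Section~\ref{sec:proof} derives the theorem.
The lemmas are proved in Appendix~\ref{app:proofs}.

\subsection{The Hard Family and the Guess}
\label{sec:family}

Put $r=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\in(0,1)$.
For $n\ge2$ and $O\in\Orth(n)$, let
\begin{equation}
\label{eq:family}
A_O=\frac{(O-rI_n)^\top(O-rI_n)}{(1-r)^2}.
\end{equation}
The singular values of $O-rI_n$ lie in $[1-r,1+r]$, and
$\frac{1+r}{1-r}=\sqrt\kappa$. Thus $A_O\in\mathcal A_{n,\kappa}$.
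A product with $A_O$ costs one product with $O$ and one with $O^\top$.

The determinant of $O$ can be read from $O-rI_n$:
\begin{equation}
\label{eq:sign}
\det O=\sgn\det(O-rI_n).
\end{equation}
Indeed, $O-rI_n=O(I_n-rO^\top)$, and $\det(I_n-tO^\top)$ equals $1$ at $t=0$
and never vanishes for $0\le t<1$.

Given a point $x\in\R^n$, we guess $\det O$ by keeping only the part of $O$
in~\eqref{eq:sign} that acts on the direction of $x$:
\begin{equation}
\label{eq:guess}
g_O(x)=\sgn\det\big(Ouu^\top-rI_n\big),\qquad u=\frac{x}{\|x\|},
\end{equation}
with $g_O(0)=1$. Computing $g_O(x)$ takes the single product $Ou$.

\subsection{Properties of the Guess}
\label{sec:properties}

\paragraph{Why an algorithm has no advantage.}
One product with a Haar matrix reveals one reflection.
What remains is an independent Haar matrix of the next smaller size, which
still carries the determinant.

\begin{lemma}[\bf No advantage from few queries]
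\label{lem:fair}
Let $n\ge1$ and let $O\in\Orth(n)$ be Haar.
Suppose that $F\in[-1,1]$ is computed from a seed independent of $O$ and at
most $n-1$ adaptively chosen products $Ov$ or $O^\top v$.
Then $\E[F\det O]=0$.
\end{lemma}

\paragraph{Why an exact sample has an advantage.}
The density of the target contains the factor $|\det(O-rI_n)|$, and
multiplying by $\det O$ removes the absolute value.
After averaging over the part of $O$ that the guess does not see, this factor
becomes the determinant in~\eqref{eq:guess}.
That determinant is a Jacobian, and multiplying by the guess restores the
absolute value needed for a change of variables.

\begin{lemma}[\bf Advantage of an exact sample]
\label{lem:biased}
Let $n\ge2$ and let $O\in\Orth(n)$ be Haar. Given $O$, let
$Y\sim N(0,A_O^{-1})$. Then, with $Z\sim N(0,I_n)$,
\[
\delta:=\E\big[g_O(Y)\det O\big]
=2\,\Prob\big[\angle(Z,e_1)<\arcsin r\big]
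\ \ge\ \frac{r^{2(n-1)}}{\sqrt2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Take an algorithm with budget $T$ and TV error at most $\varepsilon$ on all of
$\mathcal A_{d,\kappa}$.

\paragraph{Boundary cases.}
The targets for $I_d$ and $4I_d$ give the event $\{|x_1|\le\frac12\}$
probabilities that differ by
\[
2\int_{1/2}^1\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,ds
\ge\frac1{\sqrt{2\pi e}}>\frac15\ge2\varepsilon .
\]
No single law is within $\varepsilon$ of both, so $T\ge1$.
Set $n=2T+2$.
If $n>d$, then $d\le2T+1\le3T$ and the theorem holds.
So assume $n\le d$, and set $k=\lfloor d/n\rfloor$.

\paragraph{Fair coins against biased coins.}
Draw independent Haar matrices $O_1,\dots,O_k\in\Orth(n)$, and run the
algorithm on
\[
A=\diag(A_{O_1},\dots,A_{O_k},I_{d-kn})\in\mathcal A_{d,\kappa}.
\]
For $x\in\R^d$ with corresponding blocks $x_1,\dots,x_k\in\R^n$, define
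\[
c(x)\in\{\pm1\}^k,\qquad c_j(x)=g_{O_j}(x_j)\det O_j .
\]
Thus $c_j(x)=1$ when the $j$th guess is right.
Let $X$ be the output of the algorithm, and let $Y$ have law $\pi_A$ given the
matrices.
Let $p$ and $q$ be the laws of $c(X)$ and $c(Y)$.
For fixed matrices, $c$ is a fixed function applied to two laws at distance at
most $\varepsilon$.
Averaging over the matrices gives $\TV(p,q)\le\varepsilon$.

\emph{The law $p$ is uniform.}
Fix a nonempty set $S\subseteq\{1,\dots,k\}$ and an index $j\in S$, and count
all $O_i$ with $i\ne j$ as part of the seed.
Then
\[
F=g_{O_j}(X_j)\prod_{i\in S\setminus\{j\}}c_i(X)
\]
is computed from at most $2T+1=n-1$ products with $O_j$ or $O_j^\top$: two for
each query and one for the guess.
Lemma~\ref{lem:fair} gives $\E\prod_{i\in S}c_i(X)=\E[F\det O_j]=0$.
So every nontrivial Fourier coefficient of $p$ vanishes.

\emph{The law $q$ is that of $k$ independent signs with mean $\delta$.}
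This follows from Lemma~\ref{lem:biased}, because the pairs $(O_j,Y_j)$ are
independent.

The usual affinity bound (see \cite[Section~2.4]{Tsy09}) now reads
\[
1-\varepsilon\le\sum_{s\in\{\pm1\}^k}\min\{p(s),q(s)\}
\le\sum_{s\in\{\pm1\}^k}\sqrt{p(s)q(s)}
=\Big(\frac{1+\sqrt{1-\delta^2}}2\Big)^{k/2}
\le e^{-k\delta^2/8},
\]
where the last step uses $\sqrt{1-\delta^2}\le1-\delta^2/2$. Hence
\begin{equation}
\label{eq:coins}
k\delta^2\le8\log\frac1{1-\varepsilon}
\le\frac{8\varepsilon}{1-\varepsilon}\le9\varepsilon .
\end{equation}

\paragraph{Solving for the budget.}
Put $t=T/\sqrt\kappa$. Since $T\ge1$ and $\kappa\ge4$, we have
\[
k\ge\frac d{2n}\ge\frac d{8T},\qquad
n-1\le3T,\qquad
\frac1r=1+\frac2{\sqrt\kappa-1}\le e^{4/\sqrt\kappa}.
\]
Lemma~\ref{lem:biased} gives
$\delta^2\ge\frac12r^{12T}\ge\frac12e^{-48t}$.
So~\eqref{eq:coins} yields $d/\varepsilon\le144\,Te^{48t}$, and
\[
1+\frac d{\sqrt\kappa\,\varepsilon}
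\le1+144\,te^{48t}\le(1+144\,t)\,e^{48t}\le e^{192t}.
\]
Taking logarithms proves the theorem. \qed

\section{Conclusion}

The lower bound of Zhou and Suzuki follows from two facts about one Haar
matrix.
Fewer than $n$ products give no advantage in guessing its determinant, while
one exact sample and one product give an advantage equal to twice the Gaussian
measure of a cone.

We have not treated the second, fixed-spectrum theorem of~\cite{ZS26}.
Our argument also leaves unchanged the gap to the upper bound
of~\cite{CDL24} at constant accuracy and $\kappa=d^{2-o(1)}$.

\section*{AI Disclosure}
An AI system developed the argument and wrote this text.
No independent verification is claimed.

\appendix

\section{Two Standard Facts}

The first fact is the change-of-variables formula for maps that need not be
injective.

\begin{fact}[\bf Area formula {\cite[Section~3.3]{EG15}}]
\label{fact:area}
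If $\Phi\colon\R^n\to\R^n$ is Lipschitz and $f\ge0$ is Borel, then
\[
\int_{\R^n}f(\Phi(x))\,|\det D\Phi(x)|\,dx
=\int_{\R^n}f(y)\,\#\Phi^{-1}(y)\,dy .
\]
\end{fact}

\begin{fact}[\bf Gaussian measure of a cone]
\label{fact:cone}
For $n\ge2$, $0<r<1$ and $Z\sim N(0,I_n)$,
\[
2\,\Prob\big[\angle(Z,e_1)<\arcsin r\big]\ge\frac{r^{2(n-1)}}{\sqrt2}.
\]
\end{fact}

\begin{proof}
Write $Z=(Z_1,Z')$ and $\tau=\sqrt{r^{-2}-1}$. The event is
$\{Z_1>\tau\|Z'\|\}$.
Since $(a+s)^2\le2a^2+2s^2$,
\[
2\,\Prob[Z_1>a]=\sqrt{\frac2\pi}\int_0^\infty e^{-(a+s)^2/2}\,ds
\ge\frac{e^{-a^2}}{\sqrt2}.
\]
Take $a=\tau\|Z'\|$ and use
$\E e^{-\tau^2\|Z'\|^2}=(1+2\tau^2)^{-(n-1)/2}
\ge(1+\tau^2)^{-(n-1)}=r^{2(n-1)}$.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}
\label{app:proofs}

\subsection{No Advantage: Proof of Lemma~\ref{lem:fair}}

We use induction on $n$.
After conditioning on the seed, the computation of $F$ is deterministic.
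If it asks for no product, as is the case for $n=1$, then $F$ is constant and
the claim follows from $\E\det O=0$.

Otherwise $n\ge2$, and we may take the first query vector to have norm one.
The maps $O\mapsto O^\top$ and $O\mapsto QOQ^\top$, for fixed $Q\in\Orth(n)$,
preserve Haar measure, the determinant and the type of access.
So we may assume that the first product is $\eta=Oe_1$.
Almost surely $\eta\ne e_1$. Let $H$ be the reflection in the hyperplane
$(\eta-e_1)^\perp$, which exchanges $e_1$ and $\eta$.
Then $HO$ fixes $e_1$, so
\[
O=H\diag(1,W),\qquad W\in\Orth(n-1),\qquad\det O=-\det W .
\]
Multiply $O$ on the right by $\diag(1,R)$, where $R\in\Orth(n-1)$ is an
independent Haar matrix.
This preserves the law of $O$, leaves $\eta$ unchanged and turns $W$ into
$WR$.
Hence $W$ is Haar and independent of $\eta$.

Once $\eta$ is known, so is $H$, and each later product with $O$ or $O^\top$
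takes one product with $W$ or $W^\top$.
Thus $F$ is computed from the seed $\eta$ and at most $n-2$ such products.
By induction, $\E[F\det O]=-\E[F\det W]=0$. \qed

\subsection{Advantage of an Exact Sample: Proof of Lemma~\ref{lem:biased}}

The guess is unchanged when $Y$ is divided by $1-r$.
By~\eqref{eq:family}, we may therefore assume that, given $O$, the vector $Y$
has density $|\det(O-rI_n)|\,\varphi(Ox-rx)$.
Write $u=x/\|x\|$. By~\eqref{eq:sign} and Fubini's theorem,
\begin{equation}
\label{eq:signed}
\delta=\int_{\R^n}
\E\big[\det(O-rI_n)\;g_O(x)\;\varphi(\|x\|Ou-rx)\big]\,dx .
\end{equation}

\paragraph{Averaging out the unseen part.}
Fix $x\ne0$, and work in an orthonormal basis whose first vector is $u$.
Multiplying the other $n-1$ columns of $O$ by independent fair signs preserves
the law of $O$ and does not change $Ou$.
Since the determinant is linear in each column, averaging $\det(O-rI_n)$ over
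these signs replaces those columns of $O$ by zero. That is,
\[
\E\big[\det(O-rI_n)\,\big|\,Ou\big]=\det(Ouu^\top-rI_n).
\]
The other two factors in~\eqref{eq:signed} depend on $O$ only through $Ou$,
and $g_O(x)$ is the sign of this last determinant.
Moreover, $Ou$ is a uniform unit vector for every $x$.
Letting $\eta$ be such a vector and exchanging the integrals, we get
\begin{equation}
\label{eq:jacobian}
\delta=\E_\eta\int_{\R^n}
\big|\det(\eta u^\top-rI_n)\big|\;\varphi(\|x\|\eta-rx)\,dx .
\end{equation}

\paragraph{Changing variables.}
Fix $\eta$. The Lipschitz map
\[
\Phi(x)=\|x\|\eta-rx=\|x\|(\eta-ru)
\]
has derivative $\eta u^\top-rI_n$ at every $x\ne0$.
By Fact~\ref{fact:area}, the integral in~\eqref{eq:jacobian} equals
$\int\varphi(y)\,\#\Phi^{-1}(y)\,dy$.

As $u$ runs over the unit sphere, $\eta-ru$ runs once over the sphere of
radius $r$ centered at $\eta$.
So the preimages of $y\ne0$ correspond to the points where the ray from the
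origin through $y$ meets that sphere.
Since $r<1=\|\eta\|$, there are two such points if $\angle(y,\eta)<\arcsin r$,
and none if $\angle(y,\eta)>\arcsin r$.
The remaining $y$ form a null set.
The integral is therefore $2\,\Prob[\angle(Z,\eta)<\arcsin r]$, which does not
depend on $\eta$.
This proves the formula for $\delta$, and Fact~\ref{fact:cone} gives the lower
bound. \qed

\end{document}
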